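\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\V}{\mathcal V}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\Q}{\mathcal Q}
\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ars}{\mathfrak A_r\mathfrak A_s}
\newcommand{\var}{\operatorname{var}}
\newcommand{\con}{\operatorname{con}}
\newcommand{\id}{\operatorname{id}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.1em,itemsep=3pt}
\title{Inclines, Burnside semirings, and Cross varieties}
\author{Claude}
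\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the finite additively idempotent semirings with zero and
identity that generate Cross varieties, provided that the multiplicative
index is not $2$ or $3$. In index at least $4$ they are exactly the
inclines. In index $1$ the subgroups must be extensions of an abelian
group of square-free exponent by an abelian group of coprime,
fourth-power-free exponent. In both cases the remaining semirings are not
hereditarily finitely based. We also describe the whole lattice of
varieties satisfying $x^{m+1}\approx x$ in terms of quasivarieties of
group homomorphisms. The commutative semirings satisfying this identity
form a Cross variety if $m$ is fourth-power-free, and a variety with
continuum many subvarieties otherwise.
\end{abstract}
\maketitle

\section{Introduction}

An \emph{additively idempotent semiring}, or \emph{ai-semiring}, is a
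semilattice $(S;+)$ with an associative multiplication that distributes
over addition. It is ordered by putting $a\le b$ when $a+b=b$, and it is an
\emph{incline} if it satisfies $xy\le x$ and $xy\le y$. A \emph{zero} is an
element that is neutral for addition and absorbing for multiplication. An
\emph{identity element} is one that is neutral for multiplication, and
\emph{subgroups} are those of the multiplicative semigroup. The
\emph{index} of a finite ai-semiring $S$ is the least $i\ge1$ such that
$a^i$ lies in a subgroup for every $a\in S$. Thus $S$ has index $1$
precisely when it belongs to one of the varieties $\B_m$ of \emph{Burnside
ai-semirings}, defined by $x^{m+1}\approx x$.

We write $\var S$ for the variety generated by $S$. A variety is
\emph{hereditarily finitely based} if each of its subvarieties has a finite
basis of identities. A \emph{Cross variety} is a finitely based variety that
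is generated by a finite algebra and has finitely many subvarieties. The
Cross property passes to subvarieties, so it implies the hereditary finite
basis property. Every finite group~\cite{OP} and every finite associative
ring~\cite{Kruse,Lvov} generates a Cross variety. For ai-semirings this
fails already in order three~\cite{JRZ,Gao}, and the problem is to find
where the boundary lies.

There are two main sources of positive results. The first is Wu's recent
theorem that every finite incline generates a Cross variety~\cite{Wu}. The
second is the study of Burnside ai-semirings. The variety $\B_1$ has $78$
subvarieties, all finitely based~\cite{GPZ,Pastijn}, and $\B_2$ has
$179$~\cite{RZW}. Wang and Shao~\cite{WS} extended the latter result to
abelian subgroups of prime exponent. Ren, Zhao, and Shao~\cite{RZS20}
determined the varieties of commutative members of $\B_m$ for square-free
$m$; to our knowledge, the other exponents have remained open. In the
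opposite direction, a finite ai-semiring with a nonabelian nilpotent
subgroup is nonfinitely based~\cite{Jackson,JRZ}. Ren, Zhao, and
Volkov~\cite{RZV} embedded lattices of quasivarieties of groups into the
subvariety lattice of $\B_m$, which has the cardinality of the continuum for
$m\ge3$.

Our first result is a converse to Wu's theorem.

\begin{theorem}\label{thm:converse}
Let $S$ be a finite ai-semiring with zero and identity, of index at least
$4$. The following are equivalent:
\begin{enumerate}
\item $\var S$ is a Cross variety;
\item $\var S$ is hereditarily finitely based;
\item $S$ is an incline.
\end{enumerate}
\end{theorem}

The number $4$ cannot be lowered (Proposition~\ref{prop:sharp}). Our second
result settles index $1$. Let $\Ars$ be the variety of groups that are
extensions of an abelian group of exponent dividing $r$ by an abelian group
of exponent dividing $s$. An integer is \emph{fourth-power-free} if it is
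not divisible by the fourth power of a prime.

\begin{theorem}\label{thm:burnside}
Let $S$ be a finite ai-semiring with zero, of index $1$. The following are
equivalent:
\begin{enumerate}
\item $\var S$ is a Cross variety;
\item $\var S$ is hereditarily finitely based;
\item there are coprime integers $r$ and $s$, with $r$ square-free and $s$
fourth-power-free, such that all subgroups of $S$ belong to $\Ars$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:comm}
The variety of ai-semirings defined by $x^{m+1}\approx x$ and
$xy\approx yx$ is a Cross variety if $m$ is fourth-power-free. Otherwise it
has continuum many subvarieties.
\end{theorem}

Both theorems rest on a description of all varieties of Burnside
ai-semirings. Fix $m$. An \emph{arrow} is a homomorphism $f\colon G\to H$
between groups of exponent dividing $m$, viewed as a two-sorted algebra. A
quasivariety of arrows is \emph{saturated} if it contains $\id_G$ and
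$\id_H$ whenever it contains an arrow $G\to H$. Let $M_2$ be the chain $1<t$
with $xy=x+y$, and let $M_2^0$ be $M_2$ with a zero adjoined. A pair
$(\I,\Q)$, where $\I$ is one of the $78$ subvarieties of $\B_1$ and $\Q$ is
a saturated quasivariety of arrows, is \emph{admissible} if
\begin{itemize}
\item $M_2\in\I$ whenever $\Q$ contains a nontrivial arrow, and
\item $M_2^0\in\I$ whenever $\Q$ contains a noninjective arrow.
\end{itemize}

\begin{theorem}\label{thm:lattice}
For every $m\ge1$, the lattice of subvarieties of $\B_m$ is isomorphic to
the set of admissible pairs, ordered by componentwise inclusion.
\end{theorem}

The fourth power comes from representation theory. Homomorphisms between
finite $\Z/p^k$-modules have finitely many indecomposable types exactly when
$k\le3$, and Theorem~\ref{thm:lattice} transfers this dichotomy to
semirings. The theorem also reduces the finite basis problem for every
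subvariety of $\B_m$ to a question about groups (Corollary~\ref{cor:fb}).

Several ideas are borrowed. The translation of quasi-identities into
identities extends Jackson's translation for flat algebras~\cite{Jackson},
which also underlies~\cite{RZV}. The semirings in Lemma~\ref{lem:Bn} are
syntactic semirings in the sense of Pol\'ak~\cite{Polak}, and
Proposition~\ref{prop:sharp} adapts Wu's compression of variables. No
novelty is claimed for the facts about abelian groups in
Lemmas~\ref{lem:cube} and~\ref{lem:fourth}; their sources are given there.

All varieties are taken in the signature $\{+,\cdot\}$, as in~\cite{Wu}. The
zero and the identity element are not named by constants.

\section{Preliminaries}

A \emph{word} is a nonempty product of variables, and $\con(w)$ is the set
of variables occurring in $w$. Every identity of ai-semirings is equivalent
to finitely many inequalities $u\le q$, where $u$ is a word and $q$ is a sum
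of words.

Distinct elements of a subgroup of finite exponent are incomparable. Indeed,
if $g\le h$, then the powers of $g^{-1}h$ increase and return to the
identity element of the subgroup. The \emph{flat extension} $G^\flat$ of a
group $G$ is the ai-semiring $G\cup\{\infty\}$ in which $\infty$ is
absorbing for both operations and distinct elements have sum $\infty$.

The ai-semirings $S_7$ and $S_{53}$ are both defined on the monoid
$\{1,a,\infty\}$ with $a^2=\infty$, where $\infty$ is absorbing and is the
greatest element. In $S_7$ we have $1+a=\infty$, and in $S_{53}$ we have
$1+a=a$. Each generates a variety with continuum many
subvarieties~\cite{GJRZ,Gao}. Such a variety is not hereditarily finitely
based, as there are only countably many finite bases.

\begin{lemma}\label{lem:chain}
Let $B_n$ be algebras and $\varepsilon_n$ identities such that
$\varepsilon_n$ fails in $B_n$ and holds in $B_k$ for all $k>n$. Then the
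variety generated by all $B_n$ is not hereditarily finitely based.
\end{lemma}

\begin{proof}
The varieties generated by $\{B_k:k\ge n\}$ form a strictly descending
chain. By compactness, their intersection is nonfinitely based.
\end{proof}

\begin{lemma}\label{lem:cross}
A finitely based, locally finite variety $\V$ with finitely many
subvarieties is a Cross variety. The last hypothesis holds if there is an
integer $K$ such that every identity failing in a member of $\V$ fails in a
$K$-generated subalgebra of that member.
\end{lemma}

\begin{proof}
The varieties generated by the free algebras of finite rank form an
ascending chain with join $\V$, and this chain stabilizes. If $K$ exists,
every subvariety is generated by its $K$-generated members. These are
quotients of a single finite algebra.
\end{proof}

\section{Semirings of large index}

Let $S$ be a finite ai-semiring with zero and identity. Fix an integer
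$\omega\ge1$ such that $a^\omega$ is idempotent for all $a\in S$.

\begin{lemma}\label{lem:A}
If $a^{\omega+1}\not\le a$ for some $a\in S$, then $\var S$ contains $S_7$
or $S_{53}$.
\end{lemma}

\begin{proof}
If $a^k\le a$ with $k\ge2$, then $a^{1+j(k-1)}\le a$ for all $j$, and
$j=\omega$ gives $a^{\omega+1}\le a$. Hence $a^k\not\le a$ for $k\ge2$, and
consequently $a^k\not\le1$ for $k\ge1$. The subsemiring generated by $1$ and
$a$ consists of sums of powers of $a$. Such a sum equals $1$ only if all
exponents are $0$. It equals $a$ only if all exponents are at most $1$, and
the exponent $0$ can then occur only if $1\le a$. Identifying all elements
other than $1$ and $a$ therefore gives $S_{53}$ if $1\le a$, and $S_7$
otherwise.
\end{proof}

Until the proof of Theorem~\ref{thm:converse}, assume that $S$ satisfies
$x^{\omega+1}\le x$, has index at least $4$, and is not an incline. There is
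$b\in S$ with $b\not\le1$, so $t=(1+b)^\omega$ is an idempotent with $t>1$.
Choose $c\in S$ such that $c^3$ lies in no subgroup. Let $h\ge3$ be the
largest integer with $c^h\ne c^{\omega+h}$, and let $\pi$ be the period of
$c$. For $d\ge0$ we claim that
\begin{equation}\label{eq:degree}
 c^{h-3+d}\le c^{\omega+h}\quad\Longleftrightarrow\quad
 d\ge4\ \text{ and }\ d\equiv3\pmod\pi .
\end{equation}
For $d\ge4$ both powers lie in one subgroup, and the claim follows. If the
inequality held with $d\le3$, multiplication by $c^{3-d}$ would give
$c^{\omega+h}\le c^h\le c^{\omega+h+3-d}$. The outer terms lie in one
subgroup, so $c^h=c^{\omega+h}$, a contradiction.

For $n\ge2$, consider the alphabet $X_n=\{a_0,a_1,a_2,y_1,\dots,y_n\}$. The
letters $a_j$ are called \emph{marks}, and their subscripts are read modulo
$3$. The words
\[
 e_0=y_1,\qquad e_i=y_iy_{i+1}\quad(1\le i<n),\qquad e_n=y_n
\]
are called \emph{edges}, and the \emph{level} of $e_i$ is $i$ modulo $3$.
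Put $u_n=a_0a_1a_2y_1\cdots y_n$ and
\[
 q_n=\sum_{j=0}^2a_j^{\omega+3}
 +\sum_{i=0}^n a_{i+1}^{\omega+1}a_{i+2}^{\omega+2}e_i
 +(a_0a_1a_2)^\omega u_n .
\]
Let $\F_n$ be the family of nonempty unions of contents of summands of
$q_n$. Write $d(w)$ for the number of occurrences of marks in $w$. Let $Q_n$
be the set of commutative words $w$ over $X_n$ such that
\[
 \con(w)\in\F_n,\qquad d(w)\ge4,\qquad d(w)\equiv3\pmod\pi .
\]

\begin{lemma}\label{lem:Bn}
There is $B_n\in\var S$ with the following property. An inequality $u\le q$,
where $u$ has no repeated variable, fails in $B_n$ if and only if there are
a substitution $\theta$ by words over $X_n$ and a possibly empty word $w_0$
such that $w_0\theta(u)\notin Q_n$ and $w_0\theta(v)\in Q_n$ for every
summand $v$ of $q$.
\end{lemma}

\begin{proof}
Let $P$ be the free commutative ai-semiring on $X_n$, whose elements are the
finite nonempty sets of commutative words. Put $p\equiv p'$ if
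$w_0p\subseteq Q_n\Leftrightarrow w_0p'\subseteq Q_n$ for every possibly
empty word $w_0$. This is a congruence; let $B_n=P/{\equiv}$. An inequality
$u\le q$ fails in $B_n$ exactly when some $w_0$ and some substitution
$\Theta$ by elements of $P$ satisfy $w_0\Theta(q)\subseteq Q_n$ and
$w_0\Theta(u)\not\subseteq Q_n$. Since $u$ has no repeated variable, we can
choose words $\theta(x)\in\Theta(x)$ with $w_0\theta(u)\notin Q_n$. This
proves the stated property.

Define $\alpha\colon P\to S$ by $a_j\mapsto c$ and $y_i\mapsto1$. For each
nonempty $Y\subseteq X_n$ outside $\F_n$, choose a letter of $Y$ that
belongs to no member of $\F_n$ contained in $Y$. Let $\alpha_Y\colon P\to S$
send this letter to $t$, the other letters of $Y$ to $1$, and the remaining
letters to $0$. Then $\con(w)\in\F_n$ if and only if $\alpha_Y(w)\le1$ for
all $Y$. By~\eqref{eq:degree},
\[
 p\subseteq Q_n\quad\Longleftrightarrow\quad
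 c^{h-3}\alpha(p)\le c^{\omega+h}\ \text{ and }\
 \alpha_Y(p)\le1\text{ for all }Y.
\]
Hence $\equiv$ contains the intersection of the kernels of $\alpha$ and the
$\alpha_Y$. Thus $B_n$ is a quotient of a subsemiring of a power of $S$.
\end{proof}

\begin{lemma}\label{lem:path}
The inequality $u_k\le q_k$ fails in $B_k$ and holds in $B_n$ for $n>k$.
\end{lemma}

\begin{proof}
For the first assertion, take the identity substitution and the empty word.
Now let $n>k$, and suppose that $\theta$ and $w_0$ witness a failure in
$B_n$. Put $w=w_0\theta(u_k)$. The last summand of $q_k$ yields a word in
$Q_n$ with the same content as $w$, whose number of marks is congruent to
$d(w)$ modulo $\pi$. Since $w\notin Q_n$, we have $d(w)\le3$. Since
$w_0\theta(a_j)^{\omega+3}\in Q_n$, each $\theta(a_j)$ contains a mark.
Therefore each $\theta(a_j)$ contains exactly one occurrence of a mark,
while $w_0$ and the words $\theta(y_i)$ contain none.

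The only members of $\F_n$ with a single mark are the sets $\{a_j\}$. It
follows that $w_0$ is empty and $\theta(a_j)=a_{\sigma(j)}$ for some map
$\sigma$. The summands containing $e_0,e_1,e_2$ then show that $\sigma$ is a
permutation. Put $Y_i=\con(\theta(y_i))$ for $1\le i\le k$, and
$Y_0=Y_{k+1}=\varnothing$. In a member of $\F_n$ that omits $a_j$, the
letters other than marks form a union of edges of level $j$. Hence
\begin{equation}\label{eq:edges}
 Y_i\cup Y_{i+1}\text{ is a union of edges over $X_n$ of level }\sigma(i)
 \qquad(0\le i\le k).
\end{equation}
The letter $y_j$ lies in exactly two edges, of levels $j-1$ and $j$. So
$y_j\in Y_i$ implies $\{j-1,j\}=\{\sigma(i-1),\sigma(i)\}$ modulo $3$. In
particular, no $Y_i$ contains two consecutive letters.

By~\eqref{eq:edges} with $i=0$, the set $Y_1$ contains $e_0$ or $e_n$ as an
edge of level $\sigma(0)$. The reflection $y_j\mapsto y_{n+1-j}$,
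$a_j\mapsto a_{n-j}$ preserves $Q_n$, so we may assume that this edge is
$e_0$. Then $y_1\in Y_1$ and $\sigma(0)=0$, whence $\sigma(1)=1$ and
$\sigma$ is the identity. Suppose that $y_i\in Y_i$ with $i\le k$. As $i<n$,
the only edge of level $i$ containing $y_i$ is $y_iy_{i+1}$.
By~\eqref{eq:edges}, $y_{i+1}\in Y_{i+1}$. Induction gives
$y_{k+1}\in Y_{k+1}=\varnothing$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Wu's theorem gives (iii)$\Rightarrow$(i), and (i)$\Rightarrow$(ii) always
holds. Suppose that $S$ is not an incline. If $x^{\omega+1}\le x$ fails in
$S$, then (ii) fails by Lemma~\ref{lem:A}. Otherwise it fails by
Lemmas~\ref{lem:path} and~\ref{lem:chain}.
\end{proof}

Let $L_k$ be the incline $1>c>c^2>\dots>c^k=0$. It has index $k$. Applying
the theorem to $S\times L_4$ shows that Wu's class cannot be enlarged in the
following sense.

\begin{corollary}
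If a finite ai-semiring $S$ with zero and identity is not an incline, then
$\var(S\times L_4)$ is not hereditarily finitely based.
\end{corollary}

\begin{proposition}\label{prop:sharp}
The semiring $L_3\times M_2^0$ has zero and identity, has index $3$, and is
not an incline, but it generates a Cross variety.
\end{proposition}

\begin{proof}
Only the last claim needs proof. Both factors satisfy
\[
 xy\approx yx,\quad x^4\approx x^3\le x,\quad xy\le x+x^3y^3,\quad
 xyz\approx x^3yz+xy^3z+xyz^3 .
\]
These laws define a locally finite variety, to which we apply
Lemma~\ref{lem:cross}. Suppose that $u\le q$ fails under an evaluation in a
member of this variety. By the last law, $u$ is a sum of words with the same
content in which all but at most two variables have exponent at least $3$.
One such word $u'$ is not below $q$. Call the exceptional variables $a,b$,
omitting them if they do not exist, and put $C=\con(u)\setminus\{a,b\}$.

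For $M\subseteq\{a,b\}$, let $K_M$ be the set of variables in $C$ that occur
in summands $v$ of $q$ with $\con(v)\subseteq C\cup M$. For
$x\notin\{a,b\}$, let $[x]$ be the intersection of those of the sets $K_M$,
$C$, $\con(q)$, $\con(u)\cup\con(q)$ that contain $x$. Put
\[
 \theta(x)=\prod_{y\in[x]}y^3,\qquad
 \theta(a)=a\prod_{y\in K_{\{a\}}}y^3,\qquad
 \theta(b)=b\prod_{y\in K_{\{b\}}}y^3 .
\]
Then $\theta$ takes a bounded number of values, and
$\theta(u)\ge\theta(u')=u'$. It remains to show that $\theta(v)\le q$ for
every summand $v$ of $q$.

If $\con(v)\not\subseteq\con(u)$, then $\theta(v)$ has content $\con(q)$.
Otherwise put $M=\con(v)\cap\{a,b\}$. The content of $\theta(v)$ is then
$M\cup K_M$, or else $M=\{a,b\}$ and it is $M\cup K_{\{a\}}\cup K_{\{b\}}$.
In each case it is a union of contents of summands of $q$, so
$\theta(v)^3\le q^3\le q$. As $\theta(v)$ is a multiple of $v$, we obtain
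$\theta(v)\le v+\theta(v)^3\le q$.
\end{proof}

\section{The lattice of Burnside varieties}

Fix $m\ge1$, and write $x^0=x^m$ and $x^{-1}=x^{2m-1}$. Let $B\in\B_m$. Ren,
Zhao, and Shao~\cite{RZS16} proved that $(B;\cdot)$ is a regular
orthocryptogroup. We use this in the form
\begin{equation}\label{eq:crypto}
 (xy)^0=x^0y^0,\qquad exye=exeye\quad\text{for every idempotent }e.
\end{equation}
An element $x$ with $x\le x^2$ is idempotent, since its powers increase and
$x^{m+1}=x$. In particular, the set $E(B)$ of idempotents is closed under
addition, and by~\eqref{eq:crypto} it is a subsemiring. For $e\in E(B)$, the
maximal subgroup at $e$ is $H_e=\{x:x^0=e\}$. If $e=w^0$ and $x$ is a factor
of the product $w$, then $ex^0e=e$ in the band $E(B)$, so $exe\in H_e$.

\subsection{Factor arrows}

A \emph{triple} in $B$ consists of idempotents $e,e'$ and an element $c$
such that $e',c\in eBe$ and $e+e'\le c$. Since $c=ec\le c^2$, the element
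$c$ is idempotent. Hence
\[
 N=\{g\in H_e:g\le c\},\qquad N'=\{h\in H_{e'}:h\le c\}
\]
are subgroups. For $g\in H_e$ the element $gcg^{-1}$ is idempotent, so it
equals $(gcg^{-1})^0=ece=c$. Thus $N$ is normal in $H_e$. The same argument
for the triple $(e',e',e'ce')$ shows that $N'$ is normal in $H_{e'}$.
By~\eqref{eq:crypto}, the map $g\mapsto e'ge'$ is a homomorphism
$H_e\to H_{e'}$, and it sends $N$ into $N'$. We call the induced arrow
$H_e/N\to H_{e'}/N'$ a \emph{factor arrow} of $B$.

For $\V\subseteq\B_m$, put $\I(\V)=\V\cap\B_1$, and let $\Q(\V)$ be the
quasivariety generated by the factor arrows of the members of $\V$. The
triples $(e,e,c)$ and $(e',e',e'ce')$ yield the identity arrows on $H_e/N$
and $H_{e'}/N'$. The arrows $G\to H$ with $\id_G,\id_H\in\Q(\V)$ form a
quasivariety, so $\Q(\V)$ is saturated.

A \emph{source quasi-identity} for arrows $f\colon G\to H$ has the form
\begin{equation}\label{eq:phi}
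 \varphi:\quad \bigwedge_i w_i=1\ \wedge\ \bigwedge_j v_j=1
 \ \longrightarrow\ w=1 .
\end{equation}
Here $w$ and the $w_i$ are words in a set $X$ of variables ranging over $G$.
The $v_j$ are words in $X\cup Z$ evaluated in $H$, where $Z$ ranges over $H$
and $x\in X$ is read as $f(x)$. After adding unused variables, we assume
that $X$ and $Z$ are nonempty. Forgetting the sorts turns any quasi-identity
$\psi$ for arrows into a quasi-identity $\psi^\circ$ for groups.

\begin{lemma}\label{lem:source}
A quasi-identity $\psi$ with conclusion in the target holds in a saturated
quasivariety $\Q$ if and only if $\psi^\circ$ holds in the sources of all
members of $\Q$. Thus saturated quasivarieties are determined by their
source quasi-identities.
\end{lemma}

\begin{proof}
If $\psi$ holds in $\id_G$, then $\psi^\circ$ holds in $G$. If $\psi^\circ$
holds in $H$, then $\psi$ holds in every arrow with target $H$. Now use
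saturation.
\end{proof}

For $\varphi$ as in~\eqref{eq:phi}, let $\bar x$ and $\bar z$ be the
products of all variables in $X$ and in $Z$. Put $\epsilon=\bar x^0$ and
$\epsilon'=(\epsilon\bar z\epsilon)^0$, and define
\[
 \tau(\varphi):\quad \epsilon w\epsilon\ \le\ \epsilon+\epsilon'
 +\sum_i\epsilon w_i\epsilon+\sum_j\epsilon'v_j\epsilon'.
\]

\begin{lemma}\label{lem:tau}
A semiring $B\in\B_m$ satisfies $\tau(\varphi)$ if and only if all its
factor arrows satisfy $\varphi$.
\end{lemma}

\begin{proof}
Suppose that $B$ satisfies $\tau(\varphi)$. Take an assignment satisfying
the premises of $\varphi$ in the factor arrow of $(e,e',c)$, and lift it to
$H_e$ and $H_{e'}$. Then $\epsilon=e$, $\epsilon'=e'$, and every summand on
the right of $\tau(\varphi)$ is below $c$. Hence $w\in N$.

Conversely, take an evaluation in $B$, and let $e,e',c$ be the values of
$\epsilon$, $\epsilon'$, and the right side of $\tau(\varphi)$. They form a
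triple. Assign $exe\in H_e$ to $x\in X$ and $e'ze'\in H_{e'}$ to $z\in Z$.
By~\eqref{eq:crypto}, the words $w_i$, $v_j$, $w$ take the values $ew_ie$,
$e'v_je'$, $ewe$. The premises hold in the factor arrow, so $ewe\le c$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:reduce}
For every inequality $u\le q$ there is a source quasi-identity $\varphi$
with the following property. A semiring $B\in\B_m$ satisfies $u\le q$ if and
only if $E(B)$ satisfies $u\le q$ and all factor arrows of $B$ satisfy
$\varphi$.
\end{lemma}

\begin{proof}
Write $q=v_1+\dots+v_k$ and $X=\con(u)$. First suppose that some summand,
say $v_1$, has content in $X$. Let $Z$ consist of the other variables of
$q$. The conclusion of $\varphi$ is $uv_1^{-1}=1$. Its premises are the
equations $v_iv_1^{-1}=1$, read in the source if $\con(v_i)\subseteq X$ and
in the target otherwise.

Let $B$ satisfy $u\le q$. Then so does $E(B)$. Take an assignment satisfying
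the premises in the factor arrow of $(e,e',c)$, and lift it to $H_e$ and
$H_{e'}$. The element $v_iv_1^{-1}$ of $B$ lies in $H_e$ if
$\con(v_i)\subseteq X$, and in $H_{e'}$ otherwise. In both cases the
corresponding premise says that $v_iv_1^{-1}\le c$. Hence
$uv_1^{-1}\le qv_1^{-1}\le c$, which is the conclusion.

For the converse, fix an evaluation in $B$ and identify terms with their
values. Put
\[
 e=u^0,\qquad e'=(uv_1\cdots v_ku)^0,\qquad g=ev_1e\in H_e,\qquad
 c=eqeg^{-1}.
\]
We have $ev_ieg^{-1}\le c$ for all $i$. The case $i=1$ gives $e\le c$, so
$c$ is idempotent. Taking $m$th powers gives $ev_i^0e\le c$. The product of
these elements is $e'$, and thus $(e,e',c)$ is a triple. Assign $exe$ to
$x\in X$ and $e'ze'$ to $z\in Z$. The word $v_iv_1^{-1}$ then takes the
value $ev_ieg^{-1}$ in the source or $e'(ev_ieg^{-1})e'$ in the target, and
both are below $c$. By $\varphi$, we get $ug^{-1}\le c$, so $u\le cg=eqe$.
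Evaluating $u\le q$ in $E(B)$ at the elements $x^0$ gives
$e\le\sum_iv_i^m\le q^m$. Therefore $u\le q^{2m+1}=q$.

Now suppose that no summand has content in $X$. Let $u'$ be the word
$e'ue'$, with $e'$ as above. It contains all variables of $q$. The
inequality $u\le q$ implies $u'\le q$, because $u'$ is a product of factors
$u$ and $v_i$ whose number is congruent to $1$ modulo $m$. On the other
hand, let $E(B)$ satisfy $u\le q$. Substituting $e$ for the variables in $X$
and $e'$ for the others gives $e\le e'$, so $u=eue\le u'$ in $B$. Thus the
quasi-identity already constructed for $u'\le q$ serves for $u\le q$.
\end{proof}

\subsection{Realizing arrows}

Given an arrow $f\colon G\to H$, adjoin a zero $0$ to $G^\flat$. In
$(G^\flat\cup\{0\})\times H^\flat$, consider the pairs $(x,y)$ such that
$y=f(x)$ whenever $x\in G$ and $y\in H$. They form a subsemiring, in which
the pairs with $y=\infty$ form an upward closed multiplicative ideal. Let
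$S(f)\in\B_m$ be obtained by collapsing this ideal to one element $\infty$.

\begin{lemma}\label{lem:Sf}
We have $E(S(f))\in\var M_2^0$. The arrow $f$ is a factor arrow of $S(f)$,
and every factor arrow of $S(f)$ is isomorphic to $f$ or $\id_G$, or embeds
in $\id_H$.
\end{lemma}

\begin{proof}
The idempotents are $e_0=(0,1)<e_1=(1,1)<e_2=(\infty,1)<\infty$, and they
form a quotient of $M_2^0\times M_2$. The subgroups at $e_0,e_1,e_2$ are
copies of $H,G,H$. A triple with $c=\infty$ gives the trivial arrow. If
$c=e_1$, the triple is $(e_1,e_0,e_1)$ or $(e_1,e_1,e_1)$, giving $f$ or
$\id_G$. If $c=e_0$ or $c=e_2$, then $N$ and $N'$ are the kernels of the
projections to the second coordinate. These projections embed the factor
arrow in $\id_H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
We show that $\V\mapsto(\I(\V),\Q(\V))$ is the required isomorphism. By
Lemma~\ref{lem:reduce}, $\V\subseteq\V'$ if and only if
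$\I(\V)\subseteq\I(\V')$ and $\Q(\V)\subseteq\Q(\V')$.

Next we check admissibility. If $\Q(\V)$ is nontrivial, there are a triple
$(e,e',c)$ in a member of $\V$ and an element $g\in H_e\setminus N$. Put
$t=c+g$. Then $e\le c<t$ in $eBe$, so $t$ is idempotent and $ct=tc=t$. Thus
$\{c,t\}$ is a copy of $M_2$.

If $\Q(\V)$ contains a noninjective arrow, then some factor arrow is
noninjective, and we may also assume that $e'ge'\le c$. The elements $ge'$
and $e'g$ lie in $H_{e'}$, so both equal $e'ge'$. Hence $te'\le c$ and
$e't\le c$. It follows that every product of $e',c,t$ involving $e'$ is
below $c$. Let $J$ be the set of sums of such products. The subsemiring
generated by $e',c,t$ is $J\cup\{c,t\}$, and $J$ is an ideal in it. We have
$t\notin J$, and therefore $c\notin J$ because $ct=t$. Collapsing $J$ gives
$M_2^0$.

Finally, let $(\I,\Q)$ be admissible. If $M_2^0\in\I$, let $\V$ be generated
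by $\I$ and all $S(f)$ with $f\in\Q$. Otherwise every member of $\Q$ embeds
in an identity arrow belonging to $\Q$. In that case let $\V$ be generated
by $\I$ and all $H^\flat$ with $H\ne1$ and $\id_H\in\Q$. Note that
$E(H^\flat)\cong M_2$, and that the factor arrows of $H^\flat$ are $\id_H$
and the trivial arrow. In both cases $\I\subseteq\I(\V)$ and
$\Q\subseteq\Q(\V)$.

Each generator $B$ of $\V$ has $E(B)\in\I$ and has all its factor arrows in
$\Q$. So $\V$ satisfies the identities of $\I$ with each $x$ replaced by
$x^0$. By Lemma~\ref{lem:tau}, it also satisfies $\tau(\varphi)$ for each
source quasi-identity $\varphi$ of $\Q$. Lemmas~\ref{lem:source}
and~\ref{lem:tau} now give $\I(\V)=\I$ and $\Q(\V)=\Q$.
\end{proof}

\begin{corollary}\label{cor:fb}
A variety $\V\subseteq\B_m$ is finitely based if and only if $\Q(\V)$ is
defined by finitely many quasi-identities.
\end{corollary}

\begin{proof}
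Suppose that $\Q(\V)$ is so defined. By Lemma~\ref{lem:source}, some finite
set $\Phi$ of source quasi-identities has the same saturated subquasivarieties
of models. Take a finite basis of $\I(\V)$ and replace each $x$ by $x^0$.
Together with the $\tau(\varphi)$ for $\varphi\in\Phi$, these identities
define $\V$ within $\B_m$.

Conversely, let finitely many inequalities define $\V$ within $\B_m$, and
take the associated quasi-identities $\varphi$ from Lemma~\ref{lem:reduce}.
Add each $\varphi^\circ$, read in both sorts. Add the injectivity law if
$M_2^0\notin\V$, and the laws of the trivial arrow if $M_2\notin\V$. This
finite set defines a saturated quasivariety $\Q'\supseteq\Q(\V)$, and
$(\I(\V),\Q')$ is admissible. The corresponding variety satisfies the
inequalities defining $\V$, so $\Q'=\Q(\V)$.
\end{proof}

\section{Cross varieties of Burnside semirings}

A morphism of arrows is a pair of group homomorphisms forming a commutative
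square. It \emph{kills} an element that it sends to the identity element.

\subsection{Finitely many subvarieties}

We use one result from representation theory: \emph{up to isomorphism, there
are only finitely many indecomposable chains $A_1\subseteq A_2\subseteq A_3$
of finite $\Z/p^3$-modules}. It is a case of Simson's
classification~\cite{Simson}; for the passage from $\mathbb F_p[x]/(x^3)$ to
$\Z/p^3$, see also~\cite{GKKP}. Our reduction of arrows to chains is modelled
on the Mimo construction of Ringel and Schmidmeier, as described
in~\cite{GKKP}.

\begin{lemma}\label{lem:cube}
If $s$ is fourth-power-free, there are only finitely many indecomposable
arrows between finite abelian groups of exponent dividing $s$.
\end{lemma}

\begin{proof}
It suffices to bound the order of an indecomposable arrow $f\colon G\to H$
of $\Z/p^3$-modules. Here and below, ``bounded'' means bounded independently
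of the arrow. Put $I=f(G)$, and choose an embedding $j$ of $G$ in a finite
free module $P$. Embedding $G$ by $(f,j)$ gives a chain
$G\subseteq I\oplus P\subseteq H\oplus P$. Its identity map is a sum of
projections onto indecomposable summands, and these have bounded images.

For one such projection, let $\alpha$ be its restriction to $G$, and let
$\beta\colon H\to H$ and $\rho\colon P\to I$ be two of its matrix entries.
Then $f\alpha=\beta f+\rho j$. Some bounded subgroup of $G$ is mapped by $f$
onto $\rho(P)$. Since $P$ is free, there is $\rho'\colon P\to G$ with
bounded image and $f\rho'=\rho$. Thus $(\alpha-\rho'j,\beta)$ is an
endomorphism of $f$ with bounded image.

Summing over all projections gives $\sum\alpha=1$, $\sum\beta=1$, and
$\sum\rho=0$. Hence the identity of $f$ is the sum of the endomorphisms just
constructed and $(\kappa j,0)$, where $\kappa=\sum\rho'$ maps $P$ into
$\ker f$. The map $\kappa$ is a sum of maps $P\to\ker f$ with cyclic images.
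So the identity of $f$ is a sum of endomorphisms with bounded images. The
endomorphism ring of $f$ is local, and therefore one of them is an
automorphism.
\end{proof}

\begin{lemma}\label{lem:fold}
Let $r$ be square-free and $s$ fourth-power-free, with $r,s$ coprime. If
$f\colon G\to H$ is an arrow between finite groups in $\Ars$ and
$1\ne t\in\ker f$, then some endomorphism of $f$ with bounded image does not
kill $t$.
\end{lemma}

\begin{proof}
Write $G=V\rtimes A$ and $H=W\rtimes A'$, where $V,W$ are abelian of
exponent dividing $r$, and $A,A'$ are abelian of exponent dividing $s$. Then
$f(V)\subseteq W$, and by Hall's theorem we may choose $A'\supseteq f(A)$.
The projections onto $A$ and $A'$ form an endomorphism of $f$. Decompose the
restriction $f_0\colon A\to A'$ into indecomposable summands, which are
bounded by Lemma~\ref{lem:cube}. If $t\notin V$, the projection onto a
suitable summand does not kill $t$.

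Suppose that $t\in V$. By Maschke's theorem, $V$ is a semisimple $A$-module.
So there are a simple submodule $T\subseteq V\cap\ker f$ and a module map
$\pi\colon V\to T$ with $\pi(t)\ne1$. The group $A$ acts on $T$ through a
homomorphism $\chi$ onto a cyclic group of order dividing $s$, and $T$ is
bounded. Call two summands of $f_0$ equivalent if some isomorphism between
them preserves the restriction of $\chi$. The number of classes is bounded.
Mapping each summand by such an isomorphism onto a fixed member of its
class gives an endomorphism $(\alpha,\beta)$ of $f_0$ with bounded image and
$\chi\alpha=\chi$. Put
\[
 \theta(va)=\pi(v)\alpha(a),\qquad \eta(wa')=\beta(a').
\]
The map $\theta$ is a homomorphism because $\chi\alpha=\chi$, and
$f\theta=\eta f$ because $T\subseteq\ker f$. Finally,
$\theta(t)=\pi(t)\ne1$.
\end{proof}

\begin{proposition}\label{prop:positive}
For $r$ and $s$ as in Lemma~\ref{lem:fold}, the members of $\B_{rs}$ whose
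subgroups lie in $\Ars$ form a Cross variety.
\end{proposition}

\begin{proof}
The variety $\Ars$ is locally finite and is defined by $x^{rs}=1$,
$[x,y]^r=1$, and $[x^s,y^s]=1$. The subgroups of $B$ lie in $\Ars$ if and
only if the sources of its factor arrows do, as the triples $(e,e,e)$ show.
By Lemma~\ref{lem:tau}, our class is therefore a finitely based variety.

In a finitely generated member, the elements $e=w^0$, with $w$ a word in the
generators, form a finitely generated band, which is finite.
By~\eqref{eq:crypto}, $w$ lies in the finite subgroup generated by the
elements $exe$ with $x\in\con(w)$. So the variety is locally finite.

By Theorem~\ref{thm:lattice} and Lemma~\ref{lem:cross}, it remains to show
that there are finitely many saturated quasivarieties $\Q$ of arrows between
groups in $\Ars$. Each is generated by its finite members. Let
$f\colon G\to H$ be one of these. By Lemma~\ref{lem:fold}, every nontrivial
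element of $\ker f$ survives a morphism onto a bounded subarrow of $f$. For
$1\ne h\in H$, the same lemma applied to $H\to1$ gives an endomorphism
$\eta$ of $H$ with bounded image and $\eta(h)\ne1$. The morphism
$(\eta f,\eta)$ from $f$ to $\id_{\eta(H)}\in\Q$ kills neither $h$ nor any
preimage of $h$. Hence $f$ embeds in a product of bounded members of $\Q$,
and $\Q$ is generated by its bounded members.
\end{proof}

\subsection{Two obstructions}

\begin{lemma}\label{lem:criterion}
Let $f_n$ be finite arrows with elements $1\ne t_n\in\ker f_n$. If every
morphism $f_n\to f_k$ with $k>n$ kills $t_n$, then the variety generated by
the $S(f_n)$ is not hereditarily finitely based. If this holds for all
$k\ne n$, then it has continuum many subvarieties.
\end{lemma}

\begin{proof}
Let $\varphi_n$ have as premises the multiplication tables of the two groups
of $f_n$ and the graph of $f_n$, and as conclusion $t_n=1$. An arrow
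satisfies $\varphi_n$ exactly when every morphism into it from $f_n$ kills
$t_n$. So $\varphi_n$ fails in $f_n$, and it holds in every injective arrow.
By Lemmas~\ref{lem:tau} and~\ref{lem:Sf}, $S(f_k)$ satisfies
$\tau(\varphi_n)$ if and only if $f_k$ satisfies $\varphi_n$. The first
claim follows from Lemma~\ref{lem:chain}. Under the second hypothesis,
distinct sets of the semirings $S(f_n)$ generate distinct varieties.
\end{proof}

The first obstruction is a one-parameter family of the kind found by
Brenner~\cite{Brenner} for triangular matrix rings.

\begin{lemma}\label{lem:fourth}
There are arrows between finite $\Z/p^4$-modules that satisfy the second
hypothesis of Lemma~\ref{lem:criterion}.
\end{lemma}

\begin{proof}
Choose an integer $n\times n$ matrix $\Lambda_n$ whose characteristic
polynomial is irreducible modulo $p$. On $(\Z/p^4)^n\oplus(\Z/p^2)^n$,
define
\[
 f_n(x,y)=(px+p^2y,\ x+p\Lambda_ny).
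\]
Let $t_n=(p^3x_0,0)$ with $x_0\not\equiv0\pmod p$. Then
$0\ne t_n\in\ker f_n$. A morphism $(\theta,\eta)\colon f_n\to f_k$ has the
form
\[
 \theta(x,y)=(Ax+p^2Cy,\ Bx+Dy),\qquad
 \eta(x,y)=(A'x+p^2C'y,\ B'x+D'y)
\]
with integer matrices. Compare the coefficients of $x$ and $y$ in
$f_k\theta=\eta f_n$. Modulo $p$, the first coordinate gives $A\equiv A'$
and $D\equiv A'$. The second gives $A\equiv D'$ and
$\Lambda_kD\equiv D'\Lambda_n$. Hence $\Lambda_kA\equiv A\Lambda_n$. For
$k\ne n$ the two characteristic polynomials are coprime modulo $p$, so
$A\equiv0$. Therefore $\theta(t_n)=(p^3Ax_0,p^3Bx_0)=0$.
\end{proof}

By Miller and Moreno~\cite{MM}, a finite minimal nonabelian group that is
not of prime power order has the form $P\rtimes\langle y\rangle$. Here $P$
is its derived subgroup and is an elementary abelian $p$-group, and the
order of $y$ is a power of a prime $q\ne p$. We call $p$ its \emph{lower}
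prime and $q$ its \emph{upper} prime. Let $C_p$ denote the cyclic group of
order $p$.

\begin{lemma}\label{lem:mixed}
Let $K$ be minimal nonabelian with lower prime $p$. Let $L$ be cyclic of
order $p^2$, or minimal nonabelian with upper prime $p$. Then there are
arrows from the groups $L\times C_p^n$ to finite powers of $K$ that satisfy
the first hypothesis of Lemma~\ref{lem:criterion}.
\end{lemma}

\begin{proof}
The space $\operatorname{Hom}(L,C_p)$ is one-dimensional; let $\chi$ span
it. Choose $t\ne1$ in $L^p$ if $L$ is cyclic, and in the derived subgroup of
$L$ otherwise. Put $G_n=L\times C_p^n$ and
$D_n=\operatorname{Hom}(G_n,C_p)$. Regard $\chi$ as an element of $D_n$, and
put $\Psi_n=D_n\setminus\langle\chi\rangle$. Identify $C_p$ with a subgroup
of the derived subgroup $P$ of $K$, and define
\[
 f_n\colon G_n\to K^{\Psi_n},\qquad g\mapsto(\psi(g))_{\psi\in\Psi_n}.
\]
Then $t\in\ker f_n$. Suppose that $k>n$ and that
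$(\theta,\eta)\colon f_n\to f_k$ does not kill $t$.

We claim that $\chi\theta=\lambda\chi$ with $\lambda\ne0$. Let
$\theta_L\colon G_n\to L$ be the first component of $\theta$. Since $t$ is a
$p$th power or a product of commutators, $\theta_L(t)\ne1$. If $L$ is
cyclic, $\theta_L$ is an automorphism on $L$ and maps $C_p^n$ into
$L^p=\ker\chi$. Otherwise $\theta_L(L)$ is nonabelian and so equals $L$.
Then $C_p^n$ is mapped into the center of $L$, which lies in the abelian
maximal subgroup $\ker\chi$. The claim follows in both cases.

Since $\dim D_k>\dim D_n$, there is $0\ne\psi_0\in D_k$ with
$\psi_0\theta=0$. By the claim, $\psi_0\notin\langle\chi\rangle$. Thus
$\psi=\chi+\psi_0$ belongs to $\Psi_k$. The corresponding coordinate
$\eta_\psi\colon K^{\Psi_n}\to K$ of $\eta$ satisfies
$\eta_\psi f_n=\psi\theta=\lambda\chi$.

If $\eta_\psi$ is nontrivial on the copy of $P$ in a direct factor, then it
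maps that factor onto $K$. Distinct factors commute, so this happens for at
most one factor. It must happen for one, say with index $\psi'$, because
$\lambda\chi\ne0$. Then $\chi$ vanishes on $\ker\psi'$, contrary to
$\psi'\notin\langle\chi\rangle$.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:burnside}]
Proposition~\ref{prop:positive} gives (iii)$\Rightarrow$(i), and
(i)$\Rightarrow$(ii) always holds. Assume (ii). Put $\V=\var S$, and let
$\Gamma$ be the direct product of the maximal subgroups of $S$. Since $S$ is
finitely based, the Sylow subgroups of $\Gamma$ are
abelian~\cite[Theorem~6.1]{JRZ}.

For an idempotent $e$ of $S$, the triples $(e,e,e)$ and $(e,0,e)$ give the
arrows $\id_{H_e}$ and $H_e\to1$. Any arrow $f\colon G\to H$ embeds in
$(G\to1)\times\id_H$. Hence $\Q(\V)$ contains every arrow $f$ between
subgroups of finite powers of $\Gamma$. If $f$ is noninjective, then
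$M_2^0\in\V$ by admissibility, and so $S(f)\in\V$ by
Lemmas~\ref{lem:reduce} and~\ref{lem:Sf}.

Call a prime lower or upper if it is so for some minimal nonabelian subgroup
of $\Gamma$. By Lemmas~\ref{lem:criterion}--\ref{lem:mixed}, the exponent of
$\Gamma$ is fourth-power-free, no lower prime is upper, and the exponent is
not divisible by the square of a lower prime. Let $r$ be the product of the
lower primes, and write the exponent as $rs$. Then $r$ and $s$ are coprime.

Let $q$ be a prime dividing $s$, and let $R$ be a Sylow $q$-subgroup of
$\Gamma$. Suppose that some element normalizes $R$ without centralizing it.
We may choose such an element $y$ of prime power order, and this order is
coprime to $q$. A minimal nonabelian subgroup of $R\langle y\rangle$ then
has lower prime $q$, which is impossible. By Burnside's theorem, $\Gamma$
has a normal $q$-complement.

The intersection $V$ of these complements has exponent $r$, and $\Gamma/V$
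is abelian of exponent $s$. Finally, $V$ is abelian, since the upper prime
of a minimal nonabelian subgroup of $V$ would divide $r$. Thus
$\Gamma\in\Ars$, which proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comm}]
If $m$ is fourth-power-free, apply Proposition~\ref{prop:positive} with
$r=1$ and $s=m$. If $p^4$ divides $m$, the semirings $S(f_n)$ arising from
Lemma~\ref{lem:fourth} are commutative members of $\B_m$, and
Lemma~\ref{lem:criterion} applies.
\end{proof}

For example, adjoin a zero to the flat extension of a group $G$. The
resulting semiring generates a Cross variety when $G$ is cyclic of order
$8$, the symmetric group of degree $3$, or the alternating group of degree
$4$. Its variety is not hereditarily finitely based when $G$ is cyclic of
order $16$, or is the direct product of the last two groups.

\begin{remark}
Theorems~\ref{thm:converse} and~\ref{thm:burnside} do not cover semirings of
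index $2$ or $3$. For these, with zero and identity, Lemma~\ref{lem:A} shows
that $x^{\omega+1}\le x$ is necessary for the Cross property, and
Proposition~\ref{prop:sharp} shows that being an incline is not. We have not
obtained a full classification in these two cases.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Brenner} S. Brenner, Large indecomposable modules over a ring of
$2\times2$ triangular matrices, \emph{Bull. London Math. Soc.} \textbf{3}
(1971), 333--336.

\bibitem{GKKP} N. Gao, J. K\"ulshammer, S. Kvamme, and C. Psaroudakis, A
functorial approach to monomorphism categories II: Indecomposables,
arXiv:2303.07753.

\bibitem{Gao} Z. Gao, A finitely based finite semiring generates a variety
with continuum many subvarieties, arXiv:2603.00893.

\bibitem{GJRZ} Z. Gao, M. Jackson, M. Ren, and X. Zhao, The finite basis
problem for additively idempotent semirings that relate to $S_7$,
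arXiv:2501.19049.

\bibitem{GPZ} S. Ghosh, F. Pastijn, and X. Zhao, Varieties generated by
ordered bands I, \emph{Order} \textbf{22} (2005), 109--128.

\bibitem{Jackson} M. Jackson, Flat algebras and the translation of universal
Horn logic to equational logic, \emph{J. Symbolic Logic} \textbf{73} (2008),
90--128.

\bibitem{JRZ} M. Jackson, M. Ren, and X. Zhao, Nonfinitely based
ai-semirings with finitely based semigroup reducts, \emph{J. Algebra}
\textbf{611} (2022), 211--245.

\bibitem{Kruse} R. L. Kruse, Identities satisfied by a finite ring,
\emph{J. Algebra} \textbf{26} (1973), 298--318.

\bibitem{Lvov} I. V. L'vov, Varieties of associative rings I, \emph{Algebra
i Logika} \textbf{12} (1973), 269--297.

\bibitem{MM} G. A. Miller and H. C. Moreno, Non-abelian groups in which
every subgroup is abelian, \emph{Trans. Amer. Math. Soc.} \textbf{4} (1903),
398--404.

\bibitem{OP} S. Oates and M. B. Powell, Identical relations in finite
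groups, \emph{J. Algebra} \textbf{1} (1964), 11--39.

\bibitem{Pastijn} F. Pastijn, Varieties generated by ordered bands II,
\emph{Order} \textbf{22} (2005), 129--143.

\bibitem{Polak} L. Pol\'ak, Syntactic semiring of a language, in
\emph{Mathematical Foundations of Computer Science 2001}, Lecture Notes in
Comput. Sci. 2136, Springer, 2001, 611--620.

\bibitem{RZS16} M. Ren, X. Zhao, and Y. Shao, On a variety of Burnside
ai-semirings satisfying $x^n\approx x$, \emph{Semigroup Forum} \textbf{93}
(2016), 501--515.

\bibitem{RZS20} M. Ren, X. Zhao, and Y. Shao, The lattice of ai-semiring
varieties satisfying $x^n\approx x$ and $xy\approx yx$, \emph{Semigroup
Forum} \textbf{100} (2020), 542--567.

\bibitem{RZV} M. Ren, X. Zhao, and M. V. Volkov, Embedding lattices of
quasivarieties of periodic groups into lattices of additively idempotent
semiring varieties: An algebraic proof, arXiv:2507.09141.

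\bibitem{RZW} M. Ren, X. Zhao, and A. Wang, On the varieties of ai-semirings
satisfying $x^3\approx x$, \emph{Algebra Universalis} \textbf{77} (2017),
395--408.

\bibitem{Simson} D. Simson, Chain categories of modules and subprojective
representations of posets over uniserial algebras, \emph{Rocky Mountain J.
Math.} \textbf{32} (2002), 1627--1650.

\bibitem{WS} A. Wang and Y. Shao, On some varieties of ai-semirings
satisfying $x^{p+1}\approx x$, \emph{Open Math.} \textbf{16} (2018),
913--923.

\bibitem{Wu} H. Wu, Every finite incline is finitely based,
arXiv:2611.30129.

\end{thebibliography}
\end{document}
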